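\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Lifting Frobenius splittings along a canonical ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ma says that an equidimensional $S_2$ local ring $R$ is $F$-pure as soon as $R/I$ is $F$-pure for some canonical ideal $I$. We give a short proof by showing that, after completion, every Frobenius splitting of $R/I$ lifts to $R$. The proof needs nothing about the canonical module beyond its definition, and it shows that both hypotheses on $R$ can be omitted.
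\end{abstract}
\maketitle

\section{Introduction}

This note gives a simple proof that $F$-purity ascends from $R/I$ to $R$ when $R$ is a Noetherian local ring of characteristic $p>0$ and $I\subsetneq R$ is isomorphic to the canonical module $\omega_R$. Enescu proved this for Cohen--Macaulay $F$-injective rings \cite[Corollary 2.5]{En}, and Ma proved it for equidimensional $S_2$ rings \cite[Theorem 3.4]{Ma1}. Ma identifies the top local cohomology of $I$ with the injective hull of the residue field and shows that Frobenius does not kill its socle. His argument draws on the structure theory of canonical modules of non-Cohen--Macaulay rings \cite{Ao}, on a criterion of Sharp \cite{Sh}, and on the anti-nilpotence theorem of \cite{Ma2}.

We lift the splitting itself. A map into $R/I$ lifts to $R$ when a certain extension with kernel $I$ splits, and since $I$ is canonical, the only obstruction is one connecting map in local cohomology. For a Frobenius splitting this map vanishes by a descending chain argument of a few lines. That chain argument is adapted from \cite{Ma2}, and the simplification comes from combining it with the lifting criterion. The only tools are Matlis duality and elementary properties of local cohomology, for which see \cite[Sections 3.2 and 3.5]{BH}. Neither equidimensionality nor the $S_2$ condition enters, so the resulting theorem is stronger than Ma's.

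Section 2 contains the lifting criterion. In Section 3 we prove the theorem, compare the argument with earlier ones, and give two examples outside the scope of \cite{Ma1}.

\section{Lifting maps along a canonical ideal}

In this section $(R,\m)$ is a Noetherian local ring of dimension $d$ and of any characteristic. Modules need not be finitely generated. Let $E$ be the injective hull of $R/\m$ and put $(-)^\vee=\Hom_R(-,E)$. As in \cite{Ma1}, a finitely generated module $\omega$ is \emph{canonical} if $\omega^\vee\cong H^d_\m(R)$. A \emph{canonical ideal} is a proper ideal that is a canonical module. If $I$ is one, then $I\widehat R$ is a canonical ideal of $\widehat R$, because $\Hom_{\widehat R}(I\widehat R,E)\cong\Hom_R(I,E)$ and completion does not change $H^d_\m(R)$.

The first lemma is a form of local duality ({\it cf.} \cite[p.~531]{Ho}).

\begin{lemma}\label{split}
Let $R$ be complete with canonical module $\omega$. If an $R$-linear map $j\colon\omega\to N$ induces an injection $H^d_\m(\omega)\to H^d_\m(N)$, then $j$ has a left inverse.
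\end{lemma}

\begin{proof}
For any module $M$, the module $H^d_\m(M)$ is the cokernel of the last map in the \v{C}ech complex on a system of parameters, so $H^d_\m(M)\cong M\otimes_RH^d_\m(R)$. Matlis duality gives $H^d_\m(R)^\vee\cong\omega$. By adjunction,
\[
H^d_\m(M)^\vee\cong\Hom_R(M,\omega),
\]
naturally in $M$. Dualizing the given injection therefore shows that the map $\Hom_R(N,\omega)\to\Hom_R(\omega,\omega)$, $\rho\mapsto\rho\circ j$, is onto. Take a preimage of the identity.
\end{proof}

\begin{proposition}\label{lift}
Let $R$ be complete, let $I$ be a canonical ideal, and let $\pi\colon R\to R/I$ be the quotient map. Let $g\colon M\to R/I$ be an $R$-linear map such that
\[
g\big(H^{d-1}_\m(M)\big)\subseteq\pi\big(H^{d-1}_\m(R)\big)\quad\text{in }H^{d-1}_\m(R/I).
\]
Then $g=\pi\circ\psi$ for some $R$-linear map $\psi\colon M\to R$.
\end{proposition}

Here and below, a map and the maps it induces on local cohomology are denoted by the same letter.

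\begin{proof}
Let $N=\{(m,r)\in M\oplus R: g(m)=\pi(r)\}$ and $j(r)=(0,r)$ for $r\in I$. The two projections from $N$ give a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> I @>j>> N @>>> M @>>> 0\\
@. @| @VVV @VVgV @.\\
0 @>>> I @>>> R @>\pi>> R/I @>>> 0.
\end{CD}
\]
Let $\delta\colon H^{d-1}_\m(R/I)\to H^d_\m(I)$ be the connecting map of the bottom row. The connecting map $H^{d-1}_\m(M)\to H^d_\m(I)$ of the top row is $\delta\circ g$. It is zero by hypothesis, since $\delta\circ\pi=0$. Hence $H^d_\m(I)\to H^d_\m(N)$ is injective, and the top row splits by Lemma \ref{split}. Let $\psi$ be a section $M\to N$ followed by the projection $N\to R$.
\end{proof}

\section{Main result}

From now on, rings are Noetherian, local and of prime characteristic $p$. They are not assumed to be $F$-finite or excellent.

For a module $M$ over such a ring $(A,\n)$, write $F_*M$ for $M$ with scalars restricted along the Frobenius map $F$. The ring $A$ is \emph{$F$-pure} if $F\colon A\to F_*A$ remains injective after tensoring with any $A$-module. A \emph{Frobenius splitting} is an $A$-linear map $\phi\colon F_*A\to A$ with $\phi(1)=1$. The next fact is standard ({\it cf.} \cite{HR}, \cite{Fe}), and we include its proof for completeness.

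\begin{lemma}\label{complete}
The ring $A$ is $F$-pure if and only if $\widehat A$ has a Frobenius splitting.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $A/\n$. If $A$ is $F$-pure, then $E\to E\otimes_AF_*A$ is injective. The target equals $E\otimes_{\widehat A}F_*\widehat A$, because $E$ is $\n$-power torsion and the modules $F_*A/\n^tF_*A=F_*\big(A/(\n^t)^{[p]}\big)$ are unchanged when $A$ is completed. Applying $\Hom_{\widehat A}(-,E)$ shows that evaluation at $1$ maps $\Hom_{\widehat A}(F_*\widehat A,\widehat A)$ onto $\widehat A$. Conversely, if $\widehat A$ has a splitting, then the composite $A\to\widehat A\to F_*\widehat A$ is pure. It factors through $A\to F_*A$, which is therefore pure.
\end{proof}

Since $F_*$ commutes with localization, the \v{C}ech complex gives $H^i_\n(F_*M)=F_*H^i_\n(M)$, naturally in $M$. So $F$ and any splitting $\phi$ induce additive maps from $H^i_\n(A)$ to itself. For $a\in A$, the composite
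\[
A\xrightarrow{\ F\ }F_*A\xrightarrow{\ F_*(a\,\cdot)\ }F_*A\xrightarrow{\ \phi\ }A
\]
is multiplication by $\phi(a)$. Applying $H^i_\n$ gives
\begin{equation}\label{projection}
\phi\big(aF(h)\big)=\phi(a)\,h\qquad\text{for all }a\in A,\ h\in H^i_\n(A).
\end{equation}

The following lemma and its proof are a variant of \cite[Proposition 3.4 and Theorem 3.7]{Ma2}.

\begin{lemma}\label{stable}
Let $\phi$ be a Frobenius splitting of $A$, and let $V\subseteq H^i_\n(A)$ be a submodule with $F(V)\subseteq V$. Then $\phi(V)=V$.
\end{lemma}

\begin{proof}
Let $V_e$ be the $A$-span of $F^e(V)$, so that $V=V_0\supseteq V_1\supseteq\cdots$. By \eqref{projection} and the surjectivity of $\phi\colon F_*A\to A$, we have $\phi(V_{e+1})=V_e$ for all $e\geq0$. Since $H^i_\n(A)$ is Artinian, $V_e=V_{e+1}$ for some $e$. Applying $\phi^{e+1}$ to both sides gives $\phi(V)=V$.
\end{proof}

We can now prove the theorem. Its first assertion, for $R$ equidimensional and $S_2$, is \cite[Theorem 3.4]{Ma1}.

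\begin{theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p>0$, and let $I$ be a canonical ideal such that $R/I$ is $F$-pure. Then $R$ is $F$-pure. If $R$ is complete, then every Frobenius splitting of $R/I$ is induced by a Frobenius splitting of $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{complete}, applied to $R/I$ and to $R$, it suffices to prove the second assertion. So let $R$ be complete of dimension $d$, let $\pi\colon R\to R/I$ be the quotient map, and let $\phi$ be a Frobenius splitting of $R/I$. Put
\[
V=\pi\big(H^{d-1}_\m(R)\big)\subseteq H^{d-1}_\m(R/I).
\]
As $\pi$ commutes with Frobenius, $F(V)\subseteq V$. Hence $\phi(V)=V$ by Lemma \ref{stable}. In other words, the $R$-linear map
\[
g=\phi\circ F_*\pi\colon F_*R\longrightarrow R/I
\]
sends $H^{d-1}_\m(F_*R)$ onto $V$. By Proposition \ref{lift}, there is an $R$-linear map $\psi\colon F_*R\to R$ with $\pi\circ\psi=\phi\circ F_*\pi$. Then $\psi(1)\in1+I$ is a unit, and $\psi(1)^{-1}\psi$ is a Frobenius splitting of $R$ that induces $\phi$.
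\end{proof}

\begin{remark}
If $R$ is Cohen--Macaulay, then $V=0$ and Lemma \ref{stable} is not needed. After completion, Enescu's theorem is thus immediate from Proposition \ref{lift}.
\end{remark}

\begin{remark}
The proof in \cite{Ma1} needs two facts about $H^d_\m(I)$: that it is isomorphic to $E$, and that its map to $H^d_\m(R)$ has a nonzero kernel. These are obtained there from the isomorphism $R\cong\Hom_R(\omega_R,\omega_R)$, the localization of canonical modules, the existence of a nonzerodivisor in $I$, the fact that $I$ has height one, and a reduction to dimension one \cite[Section 2 and Lemma 3.3]{Ma1}. All of these steps, together with the socle argument and Sharp's criterion, are replaced here by Lemma \ref{split} and Proposition \ref{lift}. The two proofs have in common the submodule $V$ and the use of the descending chain condition, which enters \cite{Ma1} through the anti-nilpotence theorem.
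\end{remark}

The hypotheses of Theorem \ref{main} can hold when those intermediate facts fail. In the examples below $K$ is a field of characteristic $p$, and $R/I$ is the $F$-pure ring $K[[y,z]]/(yz)$.

\begin{example}
Let $R=K[[x,y,w,z]]/(P\cap Q)$, where $P=(x,y)$ and $Q=(w,z)$. The sequence
\[
0\to R\to R/P\oplus R/Q\to K\to0
\]
shows that $R$ has depth one and that $\omega_R\cong R/P\oplus R/Q$. So $I=xR\oplus wR\cong R/Q\oplus R/P$ is a canonical ideal. Here $R$ is not $S_2$, and $H^2_\m(I)$ is decomposable, hence not isomorphic to $E$.
\end{example}

\begin{example}
Let $R=K[[x,y,z]]/(xz,yz)$. Since $zR$ has dimension one, $H^2_\m(R)\cong H^2_\m(R/zR)$. So $I=xR\cong R/zR$ is a canonical ideal. Here $R$ is not equidimensional, and $I$ has height zero and consists of zerodivisors.
\end{example}

We close with two related results. Lifting maps from a divisor is the idea behind Schwede's $F$-adjunction. As explained at the end of \cite{Ma1}, \cite[Proposition 7.2]{Sc} yields the $F$-purity of $R$ when $R$ is $F$-finite, $R$ and $R/I$ are normal, and $I$ is principal in codimension two. Proposition \ref{lift} and Lemma \ref{stable} carry out the lifting without these assumptions. There is also a global counterpart due to Kov\'acs \cite[Section 3]{Ko}: an equidimensional projective Gorenstein scheme over an algebraically closed field is Frobenius split if it has a nonempty Frobenius split anticanonical divisor. His proof, like Ma's, works with the Frobenius action on the top cohomology of the canonical ideal.

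\end{document}
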